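# Ladders: a short proof that the Stanley–Wilf limit of 4231 exceeds 9.35

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albert, Elder, Rechnitzer, Westcott and Zabrocki disproved a conjecture of Arratia by showing, with a large computation, that the Stanley–Wilf limit $L$ of the pattern 4231 is at least 9.35. We give a short proof that $L(L-1)^2\ge 9^3$, and hence that $L\ge 9+\frac23$. It arranges monotone sequences in the shape of a ladder, counts only words and compositions, and needs no numerical work. With one further page, the same ladder gives $L>11$, improving the best previous bound of 10.412.

## 1. Introduction

Let $s_n$ be the number of permutations of length $n$ that avoid 4231 or, equivalently, its reverse 1324. We work with 1324. By Arratia [2] and Marcus and Tardos [10], the limit $L=\lim s_n^{1/n}$ exists and is finite. This is the only result quoted in our main proof.

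The *skew sum* of two permutations places the first above and to the left of the second. It preserves avoidance of 1324, so $s_{kn}\ge s_n^k$, and therefore
$$s_n\le L^n\quad\text{for all } n. \tag{1}$$

**Previous results.** Bóna [6] proved $L\ge9$, and Arratia's conjecture [2] would have given $L\le 9$. The subsequent lower bounds include the following.

| Bound | Source | Method |
|---|---|---|
| 9.35 (9.47 in the journal version) | Albert et al. [1] | an automaton with millions of states |
| 9.40 | Bevan [3, §2] | a staircase of plane trees |
| 9.81 | Bevan [3] | the same, with limit laws for patterns in paths |
| 10.125 and 10.271 | Bevan, Brignall, Elvey Price and Pantone [5] | a staircase, with the exact enumeration of "dominoes" |
| 10.412 | Norton [11] (preprint) | the method of [5], with the Harris inequality |

Brignall [8] has shown that $L<13.17$, and the numerical estimate is $L\approx11.6$ [9].

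The simplest earlier proof of $L\ge 9.35$ that we know is Bevan's proof of 9.40. It encodes permutations by plane trees, counts trees by size and root degree, applies Stirling's formula, and maximises a function of two parameters, finishing numerically. Recently Bóna [7] used a staircase of decreasing and 213-avoiding cells, with some points inflated to increasing runs, to prove $L^2(L-1)\ge9^3$. This gives $L\ge 9.3459\ldots$, just short of 9.35.

**What is new.** We replace the staircase by a ladder in which every cell is monotone. No trees or Catalan numbers are needed, and there is nothing to optimise.

**Theorem 1.** *We have $L(L-1)^2\ge 9^3$. Consequently $L\ge 29/3>9.66$.*

This implies both versions of the theorem of [1], and so refutes Arratia's conjecture. The complete proof is Section 2.

The idea is as follows. Almost every row and column of the ladder contains three cells. Each position and each value therefore offers three choices, which gives growth rate 9. Two thirds of the points can then be inflated to increasing runs, which gives the gain.

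Section 3, which is not needed for Theorem 1, fills the same ladder more generously to obtain a new lower bound.

**Theorem 2.** *We have $L>11$.*

The ladder and Lemma 3 are the main new ingredients. The inflation step appears in Bóna [7], and is a special case of the unsplit subtrees of Bevan [3]. Counting gridded permutations one row and one column at a time is standard; see [4]. The use of skew components in Section 3 comes from [3, 5].

## 2. Proof of Theorem 1

We view a permutation as a finite set of points in the plane, no two sharing a coordinate. Write $P<Q$ if $Q$ is above and to the right of $P$. An occurrence of 1324 is then a set of four points with
$$A<B<D,\qquad A<C<D,\qquad B\text{ and }C\text{ incomparable}. \tag{2}$$

### The ladder

Divide the plane into unit cells $(i,j)$, with columns $i$ numbered rightwards and rows $j$ numbered upwards. Fix an odd integer $q\ge3$. The *ladder* consists of the following cells with $1\le i\le q^2$:

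- the *lower rail*, where $i+j=0$;
- the *upper rail*, where $i+j=q-1$;
- the *rung cells*, where $0<i+j<q-1$ and $q$ divides $i-j$.

Here is its top end for $q=7$, with rail cells drawn as `\` and rung cells as `/`.

```
\
. \
. . \
. / . \
/ . . . \
. . . . . \
\ . . . . / \
  \ . . / . . \
    \ / . . . . \
      \ . . . . . \
        \ . . . / . \
          \ . / . . . \
            \ . . . . . \
```

**Lemma 3.** *Place points in the ladder so that each rung cell is increasing.*

*(a) If $P<Q$, and either $Q$ is on the lower rail or $P$ is on the upper rail, then $P$ and $Q$ lie in the same cell.*

*(b) In any occurrence (2), at least one of $B$ and $C$ is on a rail.*

*Proof.* (a) Otherwise $i+j$ would be strictly larger for the cell of $Q$ than for the cell of $P$. This is impossible, since $0\le i+j\le q-1$ throughout the ladder.

(b) Let $A$ lie in cell $(a,b)$ and $D$ in cell $(c,d)$. For the cells of $B$ and $C$, the value $i-j$ lies in the interval $[a-d,\,c-b]$. This interval has length $(c+d)-(a+b)\le q-1$, so it contains at most one multiple of $q$. If $B$ and $C$ were both in rung cells, these cells would therefore lie on the same rising diagonal. Then $B$ and $C$ would be comparable. ∎

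A *line* is a row or a column. The cell with $i+j=h$ is a rung cell precisely when $0<h<q-1$ and $h\equiv 2i$, or equivalently $h\equiv2j$, modulo $q$. So a line contains at most one cell of each of the three kinds. Call it *full* if it contains all three.

There are $q^2$ consecutive columns and $q^2-q+1$ consecutive rows that meet both rails. Since $q$ is odd, $q-2$ of every $q$ consecutive ones are full. Thus the ladder has $2q^2$ rail cells, at most $q^2$ rung cells, and at least $2(q-2)^2$ full lines.

### The construction

Fix integers $p\ge m\ge1$.

*Step 1: shuffle.* Put $m$ points in every cell of the ladder, decreasing in rail cells and increasing in rung cells. By Lemma 3(a), no rail point is the middle term of an increasing triple. So by Lemma 3(b), the result avoids 1324.

The *shuffle* of a line is the word recording which cell each of its points belongs to. We read columns from left to right and rows from top to bottom. The shuffles can be chosen independently: the column shuffles allot positions to the cells, the row shuffles allot values, and the pattern in each cell pairs them up. In each full line, choose any of the
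$$M_m=\frac{(3m)!}{(m!)^3}$$
shuffles. In every other line, fix one shuffle.

*Step 2: inflate.* Replace each rail point by a nonempty increasing run, so that each rail cell has $p$ points in total. Make each run so small that no other point separates it in either coordinate. There are $\binom{p-1}{m-1}$ choices of run lengths in each rail cell.

This creates no 1324. Since 1324 has no adjacent entries of the form $k,k+1$, an occurrence uses at most one point from each run. It would therefore have been present after Step 1.

*Different choices give different permutations.* The number of points in each line is fixed, so the final permutation determines the cell of every point. The inserted runs are the maximal increasing runs of the rail cells. Contracting them recovers the shuffles.

### The count

The permutations constructed have a common length, which is at most $q^2(2p+m)$. By (1),
$$M_m^{\,2(q-2)^2}\binom{p-1}{m-1}^{2q^2}\le L^{q^2(2p+m)}.$$
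Taking $2q^2$-th roots and letting $q\to\infty$ gives
$$M_m\binom{p-1}{m-1}\le L^{p+m/2}.$$

Let $\lambda>L$. Multiply by $\lambda^{-p}$ and sum over $p\ge m$ to obtain
$$\frac{M_m}{(\lambda-1)^m}\le \frac{L^{m/2}}{1-L/\lambda}.$$
Since $M_{m+1}/M_m\to27$, taking $m$-th roots and letting $m\to\infty$ gives $27\le(\lambda-1)\sqrt L$. Letting $\lambda\to L$ yields $L(L-1)^2\ge 9^3$. Finally, by the AM–GM inequality,
$$L-\frac23=\frac{L+(L-1)+(L-1)}{3}\ge 9 .$$
This proves Theorem 1. ∎

## 3. The same ladder gives $L>11$

Every permutation is uniquely a skew sum of skew-indecomposable permutations, its *components*. Two comparable points always lie in the same component.

A permutation avoids 132 exactly when all its components do. A 132-avoider is skew-indecomposable exactly when it ends with its maximum. So the possible components of size $k$ are counted by the Catalan number $\mathrm{Cat}_{k-1}$, with generating function
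$$T(z)=\sum_{k\ge1}\mathrm{Cat}_{k-1}z^k=\frac{1-\sqrt{1-4z}}2 .$$
By a half-turn, the components of 213-avoiders have the same generating function.

### The construction

Fix $a,b,m\ge0$ and fill the ladder as follows:

- each lower rail cell holds any 132-avoider of length $a$;
- each upper rail cell holds any 213-avoider of length $b$;
- each rung cell holds $m$ increasing points.

Call a shuffle of a full line *good* if it is a concatenation of *blocks* of the following two types:

- a single rung point;
- one component of a rail cell, the *host*, with a possibly empty sequence of whole, uninterrupted components of the other rail cell inserted in each gap between consecutive points of the host.

The decomposition into blocks is unique, because a block that starts with a rail point ends at the last point of that point's component.

Use a good shuffle in every full line. In every other line, place the cells one after another. Every line then has the following property.

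> $(*)$ Suppose a point lies, in the order of the line, between two points of one component of a rail cell, and does not belong to that cell. Then it is on the other rail, and its whole component lies between those two points.

**Lemma 4.** *The resulting permutation avoids 1324.*

*Proof.* Consider an occurrence (2). By Lemma 3(b), we may assume that $B$ is on a rail. Suppose it is on the lower rail. By Lemma 3(a), $A$ lies in the same cell as $B$, and hence in the same component. The point $C$ is not in this cell, because $A,B,C$ form a 132.

Since $C>A$ but $C\not>B$, one coordinate of $C$ lies between the corresponding coordinates of $A$ and $B$. By $(*)$, $C$ is on the upper rail, and its whole component lies between $A$ and $B$ in that coordinate. By Lemma 3(a), this component contains $D$. This contradicts $D>B$.

If $B$ is on the upper rail, the same argument applies with the order reversed, $A$ and $D$ exchanged, and 213 in place of 132. ∎

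### A matrix bound

Let $K=K_{a,b,m}$ be the matrix whose $(\sigma,\tau)$ entry counts the good shuffles of a full line with $\sigma$ in its lower rail cell and $\tau$ in its upper rail cell. This entry is at least 1. It depends on $\sigma$ and $\tau$ only through their sequences of component sizes. Components appear in the same order from left to right as from top to bottom, so the same matrix serves for rows and for columns. Write $\|K\|$ for its Euclidean operator norm.

**Lemma 5.** $\|K_{a,b,m}\|\le L^{(a+b+m)/2}$.

*Proof.* Form a graph on the rail cells, joining two cells when they share a full line. Each cell has at most one neighbour with larger $i-j$, at most one with smaller $i-j$, and no others. So the graph is a disjoint union of paths.

Consider a path with $e$ edges. The number of ways to fill its cells and choose its shuffles is the sum of the entries of an alternating product of $e$ factors $K$ and $K^{\mathsf T}$. By the singular value decomposition, this product has norm $\|K\|^e$. The sum of the entries of a nonnegative matrix is at least its norm, so there are at least $\|K\|^e$ choices.

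As in Section 2, the permutation determines the cell of every point, so different choices give different permutations. By Lemma 4 and (1),
$$\|K\|^{2(q-2)^2}\le L^{q^2(a+b+m)}.$$
Take $2q^2$-th roots and let $q\to\infty$. ∎

### Proof of Theorem 2

Put $t=\sqrt3/4$. Give a permutation with $n$ points and $c$ components the weight $2^ct^n$. Let $f_a$ be the vector of weights of the 132-avoiders of length $a$, and $g_b$ that of the 213-avoiders of length $b$.

Splitting off the first component gives, for $a\ge1$,
$$\|f_a\|^2=\sum_{k=1}^a 4\,\mathrm{Cat}_{k-1}\,t^{2k}\,\|f_{a-k}\|^2 .$$
Since $\|f_0\|=1$ and $4T(t^2)=4T(3/16)=1$, induction gives $\|f_a\|\le1$. Likewise $\|g_b\|\le1$. By Lemma 5, the series
$$S(y)=\sum_{a,b,m\ge0}y^{a+b+m}\,f_a^{\mathsf T}K_{a,b,m}\,g_b$$
therefore converges whenever $0<y<L^{-1/2}$.

This series counts triples consisting of $\sigma$, $\tau$ and a good shuffle. Each rung point has weight $y$, and each component of size $k$ has weight $2u^k$, where $u=ty$. Such a triple is the same thing as a sequence of blocks in which each component is labelled with its pattern. Hence $S(y)=\sum_{r\ge0}W^r$, where $W$ is the total weight of all blocks.

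The sequences of components that can fill one gap have total weight
$$\frac1{1-2T(u)}=\frac1w,\qquad\text{where } w=\sqrt{1-4u}.$$
A host of size $k$ has $k-1$ gaps and may come from either rail. Therefore
$$W=y+2\sum_{k\ge1}\mathrm{Cat}_{k-1}\,\frac{2u^k}{w^{k-1}}
= y+2w\left(1-\sqrt{1-4u/w}\right),$$
provided that $4u<w$.

Take $y=0.3015$. Then $4u=\sqrt3\,y$ lies between $0.52220$ and $0.52222$. It follows in turn that
$$0.6912<w<0.6913,\qquad 0.7553<4u/w<1,\qquad \sqrt{1-4u/w}<0.4947 .$$
Thus
$$W>0.3015+2(0.6912)(0.5053)=1.00002672>1 .$$
So $S(0.3015)$ diverges, and $L\ge 0.3015^{-2}>11$. ∎
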